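\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nte}[thm]{Note}

\theoremstyle{remark}
\newtheorem*{exl}{Example}
\newtheorem*{red}{Reminder}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Taut Submanifolds and Thom Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42, Secondary 58E05}

\begin{abstract}
We give a short proof of Wiesendorf's theorem that tautness of a closed
submanifold of a complete Riemannian manifold is equivalent to the Morse--Bott
property of all its energy functionals, and implies $\Z_2$-tautness. One
induction on the index shows that the top cohomology of each generalized
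Bott--Samelson cycle is generated by the Thom class of a negative bundle. The
proof uses no sheaves, no spectral sequence, no structure theory of the focal
locus and no reduction to generic geodesics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Tautness goes back to Carter and West \cite{CW}, who studied the submanifolds
of Euclidean space on which every non-degenerate squared distance function has
no more critical points than the homology requires. In a complete Riemannian
manifold $M$, the cut locus makes distance functions unsuitable for this
purpose. Grove and Halperin \cite{GH} and Terng and Thorbergsson \cite{TT} use
instead the energy $E_q$ on the space $\PP(M,L\times q)$ of $H^1$-paths from
the submanifold $L$ to a point $q$. Given a field $\F$, one calls $L$
\emph{$\F$-taut} if $E_q$ is perfect over $\F$ whenever $q$ is not a focal
point, and \emph{taut} if this holds for some field.

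Ozawa \cite{O} discovered in the Euclidean case that tautness also controls the
degenerate distance functions: they are Morse--Bott functions. This was carried
over to energy functionals in \cite[Theorem 2.8]{TT}. Wiesendorf proved the
converse and so obtained the following two results
\cite[Theorems 2.9 and 2.11]{W}.\\

\noindent\textbf{Theorem A}
\emph{Let $M$ be a complete Riemannian manifold and $L\subset M$ a closed
submanifold. Then $L$ is taut exactly when $E_q$ is a Morse--Bott function for
every $q\in M$.}\\

\noindent\textbf{Theorem B}
\emph{Tautness over any field implies tautness over $\Z_2$.}\\

Theorem A is an ingredient in the recent proof that compact embedded Dupin
submanifolds are taut \cite{W26}; see \cite{Ce} for the history of that
problem. We know of no proof of it other than the original one, and the purpose
of this paper is to give a simpler one.

The geometric input is unchanged. To a geodesic $\gamma_v$ normal to $L$ one
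attaches the set $\Delta_v$ of broken geodesics that arise by switching, at
focal points, to other geodesics of the same critical manifold. Such cycles
were introduced by Bott and Samelson \cite{BS}, and were used for Dupin
hypersurfaces in \cite{Th} and for isoparametric submanifolds in \cite{HPT}. In
those cases they are manifolds. The general $\Delta_v$ is due to Wiesendorf. It
can be singular, because focal points may collide, and the difficulty is to
show that it is still a linking cycle.

In \cite{W} this is done in two stages. First $\Delta_v$ is realized in the
path space of a quotient of the normal bundle, and its top cohomology is
computed with sheaf cohomology and the Leray spectral sequence. Then the top
class has to be related to the critical point. For this, the continuity of the
focal times \cite{IT} and the theory of the regular focal locus \cite{Wa,He}
are used to show that a generic $\gamma_v$ is a smooth point of $\Delta_v$. The
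tangent space there is computed, and a limit argument from \cite{TT} handles
the remaining geodesics.

We prove instead a sharper statement, which is better suited to induction:
\begin{quote}
\emph{For every normal vector $v$, focal or not, the top cohomology of
$\Delta_v$ is generated by the Thom class of the negative bundle of the
critical manifold through $\gamma_v$.}
\end{quote}
This already is the linking property, so the whole second stage disappears. The
first stage becomes elementary as well. The set $\Delta_v$ is a union of sets
$\Delta_w$, where $w$ runs through a single critical manifold, so one and the
same Thom class generates all their top groups. These groups can then be
assembled by the Mayer--Vietoris sequence and bisection. We work in the
ordinary path spaces throughout.

Section \ref{sec:LC} recalls the Morse theory we need, Section \ref{sec:MT}
contains the bisection argument, and Section \ref{sec:Char} contains the
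induction. These three sections replace the proof in \cite{W}. The theorem of
Ozawa, Terng and Thorbergsson is quoted in \cite{W} without proof. We add a
proof in Section \ref{sec:Oz}, claiming no novelty for it, so that both
directions of Theorem A rest on standard Morse theory and topology alone. All
comparisons with \cite{W} refer to its arXiv version.

\section{Taut Submanifolds}

\subsection{Linking Cycles and Thom Classes}
\label{sec:LC}

Let $M$ be a complete Riemannian manifold and let $L$ be an embedded
submanifold that is closed as a subset. It need not be compact. We write
$\eta:\nu(L)\to M$ for the normal exponential map, and for $v\in\nu(L)$ we put
\[
\gamma_v(t)=\eta(tv),\qquad \mu(v)=\dim\ker d\eta_v,\qquad
i(v)=\sum_{0<t<1}\mu(tv).
\]
If $\mu(v)>0$, then $v$ is a \emph{focal vector} and $\eta(v)$ is a
\emph{focal point}. The map $v\mapsto(\eta(v),|v|)$ is proper, since $M$ is
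complete and $L$ is closed.

\begin{red}
The following facts are standard (cf.\ \cite{M,PT,S}). The $H^1$-paths
$c:[0,1]\to M$ with $c(0)\in L$ and $c(1)=q$ form a Hilbert manifold
$\PP_q=\PP(M,L\times q)$, on which $E_q(c)=\int_0^1|\dot c|^2$ is smooth and
satisfies Condition (C). The critical points are the geodesics $\gamma_v$ with
$\eta(v)=q$. The Hessian at $\gamma_v$ is Fredholm, its kernel consists of
Jacobi fields and has dimension $\mu(v)$, and its index is $i(v)<\infty$. On
the open set of non-focal vectors the index is locally constant.
\end{red}

\begin{dfn}
A Morse function is \emph{perfect} over $\F$ if the Morse inequalities over
$\F$ are equalities for all pairs of regular sublevels. A function is
\emph{Morse--Bott} if near each critical point its critical set is a
submanifold whose tangent space is the kernel of the Hessian. The map $\eta$
has \emph{integrable fibers} if every $v$ lies on a $\mu(v)$-dimensional
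submanifold of $\nu(L)$ on which $\eta$ is constant.
\end{dfn}

Let $q$ be non-focal. For a critical value $\kappa$ put $X=\{E_q\le\kappa\}$,
and let $K$ be the finite set of critical points on the level $\kappa$. The
usual linking criterion (cf.\ \cite[Part II]{PT}) says that $E_q$ is perfect
over $\F$ if and only if
\begin{equation}
\label{eq:link}
H_*(X;\F)\to H_*(X,X\sm K;\F)\quad\text{is onto for every critical value }\kappa.
\end{equation}
In that case all inclusions of sublevels are injective in homology.

\begin{nte}
By $H^*$ we mean \v{C}ech cohomology with coefficients in $\Z_2$. We use the
following properties \cite[Chapter 6]{Sp}. It agrees with singular cohomology
on locally contractible metrizable spaces, such as the sublevels above. On
compact spaces it has Mayer--Vietoris sequences for closed subsets and is
invariant under relative homeomorphisms. It is also \emph{continuous}: a class
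that vanishes on the intersection of a decreasing sequence of compact sets
vanishes on one of them.
\end{nte}

Now let $E_q$ be Morse--Bott. Let $C$ be a component of its critical set, of
dimension $\mu$ and index $i$, on the level $\kappa$, and put
$X=\{E_q\le\kappa\}$. Then $C$ is compact. The Morse--Bott lemma \cite{B,Me}
identifies a neighborhood of $C$ with the set $\{|x|,|y|<\rho\}$ in a sum
$\xi^-\oplus\xi^+$ of Hilbert bundles over $C$, where $\xi^-$ has rank $i$, in
such a way that
\[
E_q=\kappa-|x|^2+|y|^2 .
\]
In this neighborhood $X$ is given by $|y|\le|x|$. It contains the
\emph{negative disc bundle} $\Sigma=\{y=0\}$, a manifold of dimension $i+\mu$.
By excision, shrinking $y$ to zero, and the Thom isomorphism,
\[
H^{i+j}(X,X\sm C)\cong H^{i+j}(\Sigma,\Sigma\sm C)\cong H^j(C).
\]
The \emph{Thom class} $\theta_C$ is the generator of $H^i(X,X\sm C)$. We use
the same symbol for its restrictions, relative or absolute.

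\begin{lem}
\label{lem:thom}
Let $\gamma\in C$.
\begin{enumerate}
\item[(a)] Let $S\subset X$ be an $i$-dimensional submanifold of $\PP_q$ with
$S\cap C=\{\gamma\}$ and $T_\gamma S\cap T_\gamma C=0$. Then $\theta_C$ is
nonzero in $H^i(S,S\sm\gamma)$.
\item[(b)] Let $\pi:U\to C$ be a retraction of an open neighborhood of $C$ in
$X$, and let $\omega$ generate $H^\mu(C)$. If
$\alpha\in H^{i+\mu}(X,X\sm\gamma)$ is nonzero on $(\Sigma,\Sigma\sm\gamma)$,
then $\alpha=\pi^*\omega\smile\theta_C$ in $H^{i+\mu}(U,U\sm C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Trivialize the bundles near $\gamma$. There $\theta_C$ is the pullback
under $x$ of the generator of $H^i(\R^i,\R^i\sm 0)$. Since $|y|\le|x|$ on $S$,
a vector of $T_\gamma S$ that is killed by $dx$ is also killed by $dy$. It is
then tangent to $C$ and hence zero. So $x|_S$ is a local diffeomorphism at
$\gamma$.

(b) We may assume $\Sigma\subset U$. Then $\pi|_\Sigma$ is homotopic to the
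bundle projection, so $\pi^*\omega\smile\theta_C$ is the only nonzero element
of $H^{i+\mu}(U,U\sm C)\cong H^{i+\mu}(\Sigma,\Sigma\sm C)$. The class $\alpha$
is nonzero in this group, because its image in the compactly supported
cohomology $H_c^{i+\mu}(\Sigma)\cong\Z_2$ is the class of a point.
\end{proof}

\subsection{The Main Tool}
\label{sec:MT}

We need a Thom isomorphism in the top degrees for maps that are not fibrations.
It could be read off from the Leray spectral sequence, which is the route taken
in \cite{W}. The direct proof below imitates Goursat's proof of Cauchy's
theorem.

\begin{lem}
\label{lem:tool}
Let $\pi:Z\to B$ be a continuous map from a compact metrizable space to a
compact polyhedron of dimension at most $d$, and let $\theta\in H^i(Z)$.
Suppose that for every fiber $F$ the group $H^i(F)$ is isomorphic to $\Z_2$ and
generated by $\theta$, and that $H^j(F)=0$ for $j>i$. Then
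\[
\phi:H^j(B)\to H^{i+j}(Z),\qquad \phi(a)=\pi^*a\smile\theta,
\]
is bijective for all $j\ge d$.
\end{lem}

\begin{proof}
For closed sets $A'\subset A\subset B$ put
$h^j(A,A')=H^{i+j}(\pi^{-1}A,\pi^{-1}A')$. The maps
$\phi:H^j(A,A')\to h^j(A,A')$ commute with restrictions and coboundaries. By
assumption they are bijective for $j\ge0$ over a point, which settles the case
$d=0$.

Let $d\ge1$ and assume the lemma for $d-1$. Take a closed $d$-simplex $Q$ of
$B$ and identify it with a cube. For a box $R\subset Q$, let $R_1$ and $R_2$ be
the halves obtained by bisecting a longest side.

\emph{(i) We have $h^j(Q)=0$ for $j\ge d$.} By induction every class in
$h^{j-1}(R_1\cap R_2)$ lies in the image of $\phi$, and therefore extends over
$R_1$. By the Mayer--Vietoris sequence, $h^j(R)\to h^j(R_1)\oplus h^j(R_2)$ is
injective. A nonzero class in $h^j(Q)$ would thus stay nonzero over a sequence
of boxes shrinking to a point $b$. This contradicts continuity, since
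$h^j(b)=0$.

\emph{(ii) The images of $h^{d-1}(Q)$ and of $\phi(H^{d-1}(Q))$ in
$h^{d-1}(\partial Q)$ coincide.} Let $u\in h^{d-1}(Q)$. For each box $R$,
induction gives a unique $a_R\in H^{d-1}(\partial R)$ with $u=\phi(a_R)$ over
$\partial R$. Put
\[
I(R)=\langle a_R,[\partial R]\rangle\in\Z_2,
\]
where for $d=1$ the cycle $[\partial R]$ is the sum of the two end points. The
class $a_Q$ extends to $Q$ if $I(Q)=0$, so this is what we have to show. By
induction applied to $\partial R_1\cup\partial R_2$, the classes $a_R$,
$a_{R_1}$, $a_{R_2}$ are restrictions of a single class. Hence
$I(R)=I(R_1)+I(R_2)$. If $I(Q)\neq0$, there are therefore boxes $R$ with
$I(R)\ne0$ that shrink to a point $b$. Over $b$ we have $u=\phi(a)$ for some
$a\in H^{d-1}(Q)\cong H^{d-1}(b)$. By continuity this equation holds over one
of these boxes, and then $I(R)=\langle a,[\partial R]\rangle=0$, a
contradiction.

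By (i), for $j\ge d$ the group $h^j(Q,\partial Q)$ is the cokernel of
$h^{j-1}(Q)\to h^{j-1}(\partial Q)$, and the same is true of $H^*$. By
induction applied to $\partial Q$, both cokernels vanish for $j>d$, and by (ii)
they correspond under $\phi$ for $j=d$. Summing over the $d$-simplices, we find
that $\phi$ is bijective in degrees $j\ge d$ on the pair $(B,B')$, where $B'$
is the $(d-1)$-skeleton. On $B'$ it is bijective in degrees $j\ge d-1$. The
five lemma completes the proof.
\end{proof}

\begin{exl}
It matters that one class $\theta$ serves for all fibers. Glue the center of the
closed unit disc to a boundary point. The radius maps the resulting space $Z$
onto $\R/\Z$, and every fiber is a circle, yet $H^2(Z)=0$. Thus
\cite[Lemma 2.8]{W}, which is stated without such a class, needs an additional
hypothesis. In our application the Thom class supplies it.
\end{exl}

\subsection{The Characterization}
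\label{sec:Char}

The following statement contains Theorems A and B.

\begin{thm}
\label{thm:A}
For a closed submanifold $L$ of a complete Riemannian manifold $M$, each of the
following conditions implies the others.
\begin{enumerate}
\item $L$ is taut over some field.
\item $E_q$ is a Morse--Bott function for every $q\in M$.
\item The normal exponential map $\eta$ has integrable fibers.
\item $L$ is taut over $\Z_2$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(4)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(2)$ is
\cite[Theorem 2.8]{TT}, which we reprove in Section \ref{sec:Oz}. By the
implicit function theorem, the fiber of $\eta$ through $v$ is contained, near
$v$, in a submanifold of dimension $\mu(v)$. So (3) says that it coincides with
such a submanifold near $v$. The embedding $v\mapsto\gamma_v$ turns this
statement into (2).

It remains to prove $(2)\Rightarrow(4)$. Let $C(v)$ be the component of
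$\eta^{-1}(\eta(v))$ that contains $v$. We identify it with the critical
manifold through $\gamma_v$ and write $\theta_v$ for its Thom class. It is
compact of dimension $\mu(v)$, and norm and index are constant on it.

The equivalence relation $w\in C(v)$ is closed. Indeed, let $v_n\to v$ and
$w_n\to w$ with $w_n\in C(v_n)$. The connected compact sets $C(v_n)$ stay in a
compact set, so a subsequence has a Hausdorff limit. This limit is a connected
subset of $\eta^{-1}(\eta(v))$ that contains $v$ and $w$.\\

\emph{Step 1. The cycles.} Let $\Delta_v\subset\PP_{\eta(v)}$ consist of the
paths $c$ for which there are times $1=t_0>t_1>\dots>t_r>t_{r+1}=0$ and normal
vectors $v=v_0,v_1,\dots,v_r$ with
\begin{equation}
\label{eq:delta}
c=\gamma_{v_a}\text{ on }[t_{a+1},t_a]\quad(0\le a\le r),\qquad
t_av_a\in C(t_av_{a-1})\quad(1\le a\le r).
\end{equation}
All these paths have energy $|v|^2$, so $\theta_v$ restricts to $\Delta_v$. The
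only geodesic among them is $\gamma_v$. After discarding superfluous breaks we
have $v_a\ne v_{a-1}$. Then $t_av_{a-1}$ is focal, and
\[
i(t_av_a)=i(t_av_{a-1})<i(t_{a-1}v_{a-1}).
\]
Hence $r\le i(v)$, and if $r\ge1$, then $t_1$ is one of the finitely many focal
times of $\gamma_v$ in $(0,1)$.

It follows that $\Delta_v$ is compact. Given a sequence in $\Delta_v$, pass to
a subsequence along which $r$ and $t_1$ are constant and all $t_a$ and $v_a$
converge. The paths converge uniformly and their velocities converge boundedly
almost everywhere, so they converge in $H^1$. Since our relation is closed and
transitive, the limit satisfies \eqref{eq:delta} once the intervals of length
zero are deleted.\\

\emph{Step 2. The induction.} We claim that for every $v\in\nu(L)$, with
$k=i(v)$,
\begin{equation}
\label{eq:claim}
H^k(\Delta_v)\cong\Z_2\text{ is generated by }\theta_v,
\quad\text{and}\quad H^j(\Delta_v)=0\text{ for }j>k.
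\end{equation}
If $k=0$, then $\Delta_v=\{\gamma_v\}$ and $\theta_v$ restricts to $1$. Let
$k>0$ and let $t$ be the last focal time of $\gamma_v$ in $(0,1)$. Put
$p=\eta(tv)$, $C=C(tv)$ and $X=\{E_p\le|tv|^2\}$. The dimension $\mu>0$ and the
index $i$ of $C$ satisfy $i+\mu=k$. Appending the last piece of $\gamma_v$
defines a smooth embedding
\[
\iota:\PP_p\to\PP_{\eta(v)},\qquad
\iota(c)(s)=\begin{cases}c(s/t),&s\le t,\\ \gamma_v(s),&s\ge t.\end{cases}
\]
The energy of $\iota(c)$ is $E_p(c)/t+(1-t)|v|^2$, which is at most $|v|^2$ for
$c\in X$. In \eqref{eq:delta} we can always arrange $t_1=t$, allowing
$v_1=v_0$. Rescaling $[0,t]$ to $[0,1]$ then shows that
\[
\Delta_v=\iota(Z),\qquad\text{where }Z=\bigcup_{w\in C}\Delta_w\subset X.
\]
In particular $Z$ is compact.

Next we project $Z$ to $C$. For $w\in C$ and $s<1$ close to $1$, the vector
$sw$ is non-focal of index $i$. Then $i(sw')=i=i(w')$ for all $w'\in C$ near
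$w$, so $\gamma_{w'}$ has no focal time in $[s,1)$. As $C$ is compact, one $s$
works for all $w\in C$. Thus $c(s)=\gamma_w(s)$ for every $c\in\Delta_w$. We
may take $(1-s)|tv|$ smaller than the injectivity radius at $p$, and then
$w\mapsto\gamma_w(s)$ embeds $C$ in $M$. Compose $c\mapsto c(s)$ with the
projection of a tubular neighborhood of this copy of $C$. This gives a
retraction $\pi:U\to C$ of an open set $U\subset X$ containing $Z$, and the
fibers of $\pi|_Z$ are the sets $\Delta_w$.

For all $w\in C$ we have $i(w)=i<k$ and $\theta_w=\theta_C$. By induction,
Lemma \ref{lem:tool} applies to $\pi|_Z$ and $\theta_C$, after triangulating
$C$. So $H^j(Z)=0$ for $j>k$, and $H^k(Z)\cong\Z_2$ is generated by
$\pi^*\omega\smile\theta_C$, where $\omega$ generates $H^\mu(C)$.

It remains to identify this generator with $\iota^*\theta_v$. The only geodesic
in the image of $\iota$ is $\gamma_v=\iota(\gamma_{tv})$, so
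$\iota^*\theta_v\in H^k(X,X\sm\gamma_{tv})$. Let $\Sigma$ be the negative disc
bundle of $C$. Then $S=\iota(\Sigma)$ is a $k$-dimensional submanifold on which
the energy is at most $|v|^2$, and it meets $C(v)$ only in $\gamma_v$. Its
tangent vectors there vanish on $[t,1]$, whereas those of $C(v)$ are Jacobi
fields. Hence the two tangent spaces intersect trivially. By Lemma
\ref{lem:thom}(a), applied to $C(v)$, the class $\iota^*\theta_v$ is nonzero on
$(\Sigma,\Sigma\sm\gamma_{tv})$. By Lemma \ref{lem:thom}(b), applied to $C$, it
equals $\pi^*\omega\smile\theta_C$ on $U$, and hence on $Z$. This proves
\eqref{eq:claim}.\\

\emph{Step 3. Perfectness.} Let $q$ be non-focal, and let $X$ and $K$ now be as
in \eqref{eq:link}. The classes $\theta_v$ with $\gamma_v\in K$ form a basis of
$H^*(X,X\sm K)$. By \eqref{eq:claim}, $\theta_v$ is nonzero on
$\Delta_v\subset X$. For every other $\gamma_w\in K$ it vanishes on $\Delta_w$,
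because $\Delta_w\subset X\sm\gamma_v$. Therefore $H^*(X,X\sm K)\to H^*(X)$ is
injective. By duality, \eqref{eq:link} holds over $\Z_2$.
\end{proof}

\subsection{The Theorem of Ozawa, Terng and Thorbergsson}
\label{sec:Oz}

We finish with a proof of the known implication \cite{O,TT}. As in those
papers, one compares a degenerate function with nearby perfect ones.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $L$ be $\F$-taut, and take homology with coefficients in $\F$. Fix a focal
vector $v$ and put $i=i(v)$ and $\mu=\mu(v)$. Choose a partition
$0=t_0<\dots<t_{m+1}=1$, and for $w$ near $v$ define on $L\times M^m$
\[
f_w(p_0,\dots,p_m)=\sum_{a=0}^m\frac{d(p_a,p_{a+1})^2}{t_{a+1}-t_a}-|w|^2,
\qquad p_{m+1}=\eta(w).
\]
If the partition is fine, then $\{f_w<1\}$ is the usual space of broken
geodesics (cf.\ \cite[\S16]{M}). On it $f_w$ is smooth and has the same
critical points, indices, nullities and sublevel homology as
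$E_{\eta(w)}-|w|^2$. The critical point $o_w$ corresponding to $\gamma_w$
depends smoothly on $w$, and $f_w(o_w)=0$.

The splitting lemma \cite{GM} gives coordinates $(x,y,z)$ centered at $o_v$,
with $x\in\R^i$ and $z\in\R^\mu$, in which
\[
f_v=-|x|^2+|y|^2+g(z),\qquad g(0)=0 .
\]
It suffices to show that $g$ vanishes near $0$, for then the critical set near
$o_v$ is the $\mu$-dimensional manifold $\{x=0,\ y=0\}$.

Choose a box $\{|x|,|y|\le\rho,\ |z|\le\delta\}$ inside the chart and inside
$\{f_v<1\}$, such that $|g(z)|<\rho^2$ for $|z|\le\delta$. For these $z$
consider the discs
\[
D_z=o_w+\{(x,0,z):|x|\le\rho\},\qquad A_z=o_w+\{(0,y,z):|y|\le\rho\}.
\]
As $w\to v$, the functions $f_w(o_w+\cdot\,)$ converge to $f_v$ in $C^2$ on the
box. So for $w$ close to $v$ all the discs lie in $\{f_w<1\}$, and $f_w$ is
negative on every $\partial D_z$ and positive on every $\partial A_z$.
Moreover, the Hessian of $f_w|_{D_0}$ is negative definite everywhere, and that
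of $f_w|_{A_0}$ is positive definite everywhere.

For $s\neq1$ close to $1$ the vector $sv$ is non-focal, of index $i$ if $s<1$
and of index $i+\mu$ if $s>1$. By Sard's theorem there are thus vectors $w$ of
either index, arbitrarily close to $v$, such that $\eta(w)$ is not a focal
point. For such $w$ put $X=\{f_w\le0\}$, and let $K$ be the set of critical
points on the level $0$. By \eqref{eq:link} there is a cycle $\zeta$ in $X$
whose class in $H_{i(w)}(X,X\sm K)$ is that of the negative disc at $o_w$.

Suppose that $g(z)<0$ for some $|z|\le\delta$. Take $w$ of index $i$, so close
to $v$ that $f_w<0$ on $D_z$. Up to sign, $D_0$ represents the same relative
class as $\zeta$, by the transversality argument of Lemma \ref{lem:thom}(a).
Sliding $D_0$ to $D_z$ shows that $\zeta$ is homologous in $\{f_w<1\}$ to a
cycle in $X\sm K$. Since $H_*(X)\to H_*(\{f_w<1\})$ is injective, the same
holds in $X$. So the relative class of $\zeta$ vanishes, a contradiction.

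Suppose that $g(z)>0$ for some $|z|\le\delta$. Take $w$ of index $i+\mu$, so
close to $v$ that $f_w>0$ on $A_z$. The disc $A_0$ has codimension $i+\mu$,
meets $X$ only in $o_w$, and is transverse there to the negative disc. Its
intersection number with $\zeta$ is therefore $\pm1$. But $A_0$ slides to the
disc $A_z$, which misses $X$, and its boundary stays outside $X$ on the way. So
the intersection number is zero, again a contradiction. Hence $g(z)=0$ for
$|z|\le\delta$.
\end{proof}

\end{document}
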